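\documentclass[leqno]{article}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\ms{\medskip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Does Darcy's law hold\\ in an arbitrary random medium?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Darcy's law from the Stokes system in a stationary ergodic porous
medium whose solid part is an arbitrary random closed set. No regularity,
separation or quantitative connectedness is required. We assume that the pore
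space has at most one unbounded component and that its \textit{local capacitary
radius} has a finite second moment. The moment condition is necessary and
sufficient for the flows driven by bounded forces to remain uniformly bounded.
The limit is identified whenever the permeability matrix is invertible or has
rank at most one. This includes all planar and all isotropic media satisfying
the two assumptions, in particular overlapping Poisson balls and supercritical
percolation networks.
\end{abstract}

\section{Main result}\label{S:main}

Let $F$ be a random closed subset of $\R^n$, $n\ge2$, whose law $\PP$ is
invariant and ergodic under translations. We regard $F$ as the solid part of a
porous medium and $G=\R^n\setminus F$ as the pore space. Take a bounded connected
Lipschitz domain $D$ and a force $f\in L^\infty(D;\R^n)$. Slow viscous flow in
$D_\eps=D\cap\eps G$ is described by
\begin{equation}\label{E:stokes}
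-\eps^2\Delta u_\eps+\nabla p_\eps=f,\quad \Div u_\eps=0\quad\text{in }D_\eps,
\qquad u_\eps\in H^1_0(D_\eps;\R^n).
\end{equation}
Here $u_\eps$ minimizes $\int(\eps^2|\nabla v|^2-2f\cdot v)$ among the
divergence-free fields of $H^1_0(D_\eps)$ and is extended by zero. The pressure
$p_\eps\in L^2_{loc}(D_\eps)$ is given by de Rham's theorem. Darcy's law says
that the limit of $u_\eps$ as $\eps\to0$ is determined by
\begin{equation}\label{E:darcy}
u=K(f-\nabla p),\quad \Div u=0\quad\text{in }D,\qquad u\cdot\nu=0\quad\text{on }\pa D,
\end{equation}
with a constant matrix $K$, the permeability.

For a smooth periodic medium the proof rests on two uniform estimates: a
Poincar\'e inequality, which bounds the velocity, and an estimate for the
divergence equation, which bounds the pressure. Both fail already when $F$ is
the union of unit balls centered at the points of a Poisson process. The pore
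space then has arbitrarily large voids, and cavities with arbitrarily narrow
entrances.

We measure voids in the way Maz'ya and Shubin \cite{MS} measure an open set.
Fix any $\gamma\in(0,1)$ and call a ball $B$ \textit{negligible} if
\[
\capa(F\cap\bar B)<\gamma\capa(\bar B).
\]
Here $\capa$ is the Wiener capacity if $n\ge3$, and the capacity relative to the
concentric disk $2B$ if $n=2$. The \textit{local capacitary radius} is
\[
\rho(x)=\sup\{r\,|\ x\text{ lies in a negligible open ball of radius }r\},
\]
with $\sup\emptyset=0$. Its supremum over $x$ is essentially the interior
capacitary radius of \cite{MS}. That supremum is infinite for the Poisson balls,
so we use the moment $\E\rho^2$ instead.

A measurable function $a(x,F)$ is \textit{stationary} if $a(x,F)=a(0,F-x)$. We
write $\E a$ for the expectation of $a(0,F)$, and $a^\eps(x)=a(x/\eps,F)$. Call a
stationary vector field $v$ \textit{admissible} if, for some non-random
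$\delta>0$, we have $|v|+|\nabla v|\le1/\delta$ and $v=0$ in the
$\delta$-neighborhood of $F$. Let $\cH$ be the completion of the admissible
fields in the norm $(\E|\nabla v|^2)^{1/2}$. If $\E\rho^2<\infty$, then $\E v$ is
a continuous function of $v\in\cH$ (see Sect.~\ref{S:prelim}), and
\begin{equation}\label{E:K}
e\cdot Ke=\max\{2e\cdot\E v-\E|\nabla v|^2\,|\ v\in\cH,\ \Div v=0\},\qquad e\in\R^n,
\end{equation}
defines a symmetric matrix $K\ge0$. Let $G_\infty$ be the union of the unbounded
components of $G$, and let $D_\eps^\infty=D\cap\eps G_\infty$.

\begin{theorem}\label{T:main}
Suppose that $\E\rho^2<\infty$ and that $G$ almost surely has at most one
unbounded component. Then almost surely the following holds for all $D$ and $f$.

{\rm(i)} If $K$ is invertible, then $u_\eps\to u$ weakly in $L^1(D)$, where
$u\in L^2(D)$, $p\in H^1(D)$ is the solution of \eqref{E:darcy}. If constants
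are subtracted so that $0$ is a median of $p_\eps$ on $D^\infty_\eps$ and of $p$
on $D$, then
\[
|\{x\in D_\eps^\infty|\ |p_\eps(x)-p(x)|>\eta\}|\to0\quad\text{for every }\eta>0.
\]

{\rm(ii)} If $K$ has rank $0$ or $1$, then $u_\eps\to0$ in $L^1(D)$.
\end{theorem}

The moment condition is the exact condition for the scaling in \eqref{E:stokes}
to give a uniform bound. Let
\[
\cE_\eps=\sup_{\|f\|_\infty\le1}\int_Df\cdot u_\eps\,dx
\]
be the largest dissipation which a force of size one can produce.

\begin{theorem}\label{T:two}
There are $c,C>0$, depending only on $n$ and $\gamma$, such that for every
stationary ergodic $F$, almost surely,
\[
c|D|\,\E\rho^2\le\liminf_{\eps\to0}\cE_\eps\le\limsup_{\eps\to0}\cE_\eps\le C|D|\,\E\rho^2 .
\]
The value $\E\rho^2=\infty$ is allowed.
\end{theorem}

Since $\cE_\eps$ is defined without reference to $\gamma$, we get

\begin{corollary}\label{C:gamma}
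If $\E\rho^2$ is finite for one $\gamma\in(0,1)$, it is finite for all of them.
\end{corollary}

If $\PP$ is invariant under the symmetries of a cube, then $K$ is a scalar
matrix by \eqref{E:K}. Hence

\begin{corollary}\label{C:sym}
If $n=2$, or if $\PP$ is isotropic or has cubic symmetry, then the two cases of
Theorem \ref{T:main} are exhaustive.
\end{corollary}

The following examples are checked in Sect.~\ref{SS:ex}.

\begin{corollary}\label{C:ex}
Theorem \ref{T:main} applies, with a scalar $K$, to the union of unit balls
around a Poisson process of any positive intensity. It applies, with a scalar
$K>0$, to the network of pipes formed by any supercritical Bernoulli bond
percolation on $\mathbb Z^n$.
\end{corollary}

Darcy's law was proved by Tartar \cite{Tartar} for periodic isolated grains and by
Allaire \cite{Allaire} for periodic media with a connected solid part. Sharp
rates in the periodic case are due to Shen \cite{Shen}. The closest earlier work
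is that of Beliaev and Kozlov \cite{BK}, who treated random media under
additional hypotheses on the geometry of the pores; see also Wright \cite{Wright}.
Giunti and H\"ofer \cite{GH} and Giunti \cite{Giunti} allow random balls to
overlap, but in dilute regimes, where the solid fraction tends to zero. For
scalar conduction it is known that connectedness alone can replace geometric
hypotheses (Zhikov \cite{Zhikov}). To our knowledge the corresponding question
for the Stokes system has remained open, even for the models of Corollary
\ref{C:ex}.

The scalar theory uses truncation of functions, and truncation destroys the
condition $\Div u=0$. (See \cite{DW} for the trouble which this condition causes
in rough sets.) We truncate the pressure instead, and show in Sect.~\ref{S:div}
that this is a bounded operation in every open set. The guiding idea comes from
\cite{MS}: work at the largest scale on which the obstacle is negligible, and
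remove it by a cut-off made from a potential. Here that scale changes from point
to point. We also use the anisotropic approximation scheme of Bourgain and
Brezis \cite{BB}, Maz'ya's decomposition by dyadic levels \cite{Mazya}, and
Tartar's oscillating test functions.

\section{Preliminaries on capacity}\label{S:prelim}

We write $\|\cdot\|$ for the $L^2$ norm and $|A|$ for the Lebesgue measure of $A$.
We say that $v$ \textit{vanishes on} $F$ if $\zeta v\in H^1_0(G)$ for all
$\zeta\in C_0^\infty(\R^n)$.

Two known facts about a ball $B$ of radius $r$ will be used, with
$C=C(n,\gamma)$. If $B$ is not negligible and $v$ vanishes on $F$, then
\begin{equation}\label{E:poinc}
\int_B|v|^2dx\le Cr^2\int_B|\nabla v|^2dx .
\end{equation}
If $B$ is negligible, then there is a non-zero $\varphi\in C_0^\infty(G\cap2B)$
with
\begin{equation}\label{E:test}
\|\nabla\varphi\|^2\le Cr^{-2}\|\varphi\|^2 .
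\end{equation}
For $n\ge3$ these are Lemma 3.1 of \cite{MS} and Theorem 1.1 of \cite{MS} applied
to $G\cap2B$. For $n=2$ see \cite[Ch.~10]{Mazya} and \cite{BoBr}. Negligibility
is an open condition on $B$, so rational balls suffice in the definition of
$\rho$, and $\rho$ is a measurable stationary function.

We use the ergodic theorem in the following form \cite[Ch.~7]{JKO}. If $a$ is
stationary and $\E|a|<\infty$, then almost surely $a^\eps\to\E a$ weakly in
$L^1_{loc}$. In particular $a^\eps$ is equi-integrable as $\eps\to0$. Also, the
average of $a$ over $B(0,R)$ tends to $\E a$ in $L^1(\PP)$ as $R\to\infty$. Only
countably many stationary functions will occur, so one null set serves for all
of them.

\begin{lemma}\label{L:cover}
Let $\E\rho^2<\infty$, and let $D^+$ be a bounded neighborhood of $\bar D$.
Almost surely, for all small $\eps$, all $t\ge0$ and all $v$ vanishing on
$\eps F$,
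\begin{align}
\int_{D\cap\{\rho^\eps\le t\}}|v|^2dx&\le Ct^2\eps^2\int_{D^+}|\nabla v|^2dx,\label{E:small}\\
\Big(\int_{D\cap\{\rho^\eps>t\}}|v|\,dx\Big)^2&\le
C\int_{D^+\cap\{\rho^\eps>t/2\}}(\rho^\eps)^2dx\cdot\eps^2\int_{D^+}|\nabla v|^2dx .\label{E:large}
\end{align}
\end{lemma}

\textbf{Proof.} Let $\eta>0$. A negligible ball of radius $r\ge\eta L$ which
meets $B(0,L)$ lies in $B(0,(2+1/\eta)r)$, and $\rho\ge r$ on it. For large $L$
the ergodic theorem then gives $r^{n+2}\le C(\eta)(1+\E\rho^2)r^n$, which is
impossible. So $\eps\rho^\eps\to0$ uniformly on $D$.

Pass to the variable $x/\eps$. For $x\in G$ we have $\rho(x)>0$, and the ball
$B(x,2\rho(x))$ is not negligible. It contains a negligible ball of radius
greater than $\rho(x)/2$, on which $\rho>\rho(x)/2$. By the Besicovitch theorem,
the part of either set of integration lying in $G$ is covered by such balls
$B_i=B(x_i,2\rho(x_i))$, centered in that set and having bounded overlap. They
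lie in $D^+/\eps$. Summation of \eqref{E:poinc} gives \eqref{E:small}. For
\eqref{E:large}, note that
\[
\int_{B_i}|v|\le C\rho(x_i)^{1+n/2}\|\nabla v\|_{L^2(B_i)}
\le C\|\rho\|_{L^2(B_i\cap\{\rho>t/2\})}\|\nabla v\|_{L^2(B_i)},
\]
and use the Cauchy--Schwarz inequality. $\square$

\ms
Applying \eqref{E:large} with $t=0$ to $v^\eps$, we get
$(\E|v|)^2\le C\,\E\rho^2\,\E|\nabla v|^2$ for admissible $v$. So every $v\in\cH$
is an integrable stationary field, which almost surely vanishes on $F$. The
family $\eps v^\eps$ tends to zero in $L^1_{loc}$ and its gradients are bounded
in $L^2_{loc}$. By Rellich's theorem $\eps v^\eps\to0$ in $L^2_{loc}$. Therefore,
for $\phi\in C_0^\infty(D)$, we have $\phi v^\eps\in H^1_0(D_\eps)$ and
\begin{equation}\label{E:osc}
\|\eps\nabla(\phi v^\eps)-\phi(\nabla v)^\eps\|\to0,\qquad
\eps^2\|\nabla(\phi v^\eps)\|^2\to\|\phi\|^2\,\E|\nabla v|^2 .
\end{equation}

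\section{Truncation of the pressure}\label{S:div}

This section is deterministic. Constants depend only on $n$ unless other
parameters are shown. For an open set $\Omega$ and $q\in L^2_{loc}(\Omega)$ put
\[
N_\Omega(q)=\sup\Big\{\int q\Div v\,dx\,\Big|\ v\in C_0^\infty(\Omega;\R^n),\ \|\nabla v\|\le1\Big\}.
\]

\begin{proposition}\label{P:trunc}
If $T:\R\to\R$ is $1$-Lipschitz, then $N_\Omega(T(q))\le CN_\Omega(q)$ for every
open set $\Omega\subset\R^n$.
\end{proposition}

We deduce this from a statement on the divergence equation.

\begin{proposition}\label{P:div}
Let $\varphi\ge0$ be a Lipschitz function with compact support,
$O=\{\varphi>0\}$, $z\in C_0^\infty(O;\R^n)$ and $|z|\le\varphi$. Then there is
$\psi\in H^1(\R^n;\R^n)$ with compact support in $O$ such that
\[
\Div\psi=\Div z,\qquad\|\nabla\psi\|\le C(\|\Div z\|+\|\nabla\varphi\|).
\]
\end{proposition}

By a \textit{flow} we mean a bounded vector field with compact support and
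bounded divergence. We shall alternate two operations on flows. One decreases
the divergence and the other decreases the amplitude.

\subsection{}
The first lemma adapts the construction of Bourgain and Brezis \cite{BB}; see
also \cite{BRWY}. We need the dependence on $R$.

\begin{lemma}\label{L:BB}
Let $z$ be a flow, $|z|\le1$, and let $R\ge1$ be an integer. There is a Lipschitz
field $v$ with
\[
|v|\le CR,\quad\|\nabla v\|\le C(R)\|\Div z\|,\quad
\|\Div z-\Div v\|\le CR\,2^{-R/2}\|\Div z\| .
\]
\end{lemma}

\textbf{Proof.} Let $\Delta_k$, $k\in\mathbb Z$, be the Littlewood--Paley
projections to $|\xi|\sim2^k$, and $W_k=\Delta_k\nabla\Delta^{-1}\Div z$. Then
\[
|W_k|\le C,\qquad\sum4^k\|W_k\|^2\le C\|\Div z\|^2,\qquad\sum\Div W_k=\Div z\ \text{ in }L^2 .
\]
Keep only $|k|\le k_0$, with $k_0$ so large that the rest of the last series has
norm at most $2^{-R}\|\Div z\|$. We treat separately each component and each
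residue class of $k$ modulo $R$. Let $w_k$ be, say, the first component of $W_k$,
divided by a constant so that $|w_k|\le1$, with $k$ in one class. Put
$\lambda=2^{-R}$. It suffices to find a Lipschitz function $h$ with $|h|\le3$ and
\begin{equation}\label{E:h}
\Big\|\pa_1\Big(\sum w_k-h\Big)\Big\|\le C\lambda^{1/2}\|\Div z\|,\quad
\Big\|\nabla\Big(\sum w_k-h\Big)\Big\|\le C\lambda^{-1/2}\|\Div z\| .
\end{equation}

Let $|y|_\lambda=(\lambda^2y_1^2+y_2^2+\dots+y_n^2)^{1/2}$ and
\[
m_k(x)=\sup_y|w_k(x-y)|\exp(-2^k|y|_\lambda).
\]
Then $|w_k|\le m_k\le1$, $|\nabla m_k|\le2^km_k$ and
$|\pa_1m_k|\le\lambda2^km_k$. Since $w_k$ is reproduced by convolution with a
Schwartz function at scale $2^{-k}$,
\[
m_k(x)^2\le C\int|w_k(x-y)|^2\,2^{kn}(1+2^k|y|_\lambda)^{-n-1}dy .
\]
Hence $\|m_k\|^2\le C\lambda^{-1}\|w_k\|^2$. Let $M_k$ be the mollification of
$m_k$ with radius $2^{-k}$. Then $|w_k|\le3M_k$, $M_k\le1$, $M_k\le3m_k$, and
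\[
|\nabla^iM_k|\le C2^{ik}M_k,\qquad|\nabla^i\pa_1M_k|\le C\lambda2^{(i+1)k}M_k,\qquad i\le2 .
\]
Starting from zero, define
\[
h_k=(1-M_k)h_{k-R}+w_k,
\]
and let $h$ be the last of these functions. By induction $|h_k|\le3$. Bernstein's
inequality and summation of a geometric series give $|\nabla^ih_k|\le C2^{ik}$
for $i=1,2$. We have $\sum w_k-h=\sum E_k$, where $E_k=M_kh_{k-R}$, and
\[
|\nabla^iE_k|\le C2^{ik}M_k\quad(i\le2),\qquad
|\pa_1E_k|+2^{-k}|\pa_1^2E_k|\le C\lambda2^kM_k .
\]
Put $a_k=2^k\|M_k\|$. Then $\|\pa_1E_k\|\le C\lambda a_k$, and for $j<k$
\[
\Big|\int\pa_1E_j\,\pa_1E_k\Big|=\Big|\int E_k\,\pa_1^2E_j\Big|\le C\lambda2^{j-k}a_ja_k .
\]
Here $k-j$ is a positive multiple of $R$, so
$\|\pa_1\sum E_k\|^2\le C\lambda^2\sum a_k^2$. In the same way
$\|\nabla\sum E_k\|^2\le C\sum a_k^2$. Since
$\sum a_k^2\le C\lambda^{-1}\|\Div z\|^2$, this proves \eqref{E:h}. $\square$

\subsection{}
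The second lemma is the main step.

\begin{lemma}\label{L:half}
Let $\theta$ be Lipschitz with compact support, $0\le\theta\le1$, and
$U=\{\theta>0\}$. Let $z$ be a flow with $|z|\le1$, vanishing outside
$\{\theta=1\}$. Then there are a Lipschitz field $\psi$ and a flow $z'$, both
vanishing outside $U$, such that
\[
\Div z=\Div\psi+\Div z',\qquad|z'|\le\tfrac12,\qquad
\|\nabla\psi\|\le C(\|\Div z\|+\|\nabla\theta\|).
\]
\end{lemma}

\textbf{Proof. A.} We construct $\psi$ by mollifying $z$ at a variable scale. Let
$g=|\Div z|+|\nabla\theta|$; we may assume $g\not\equiv0$. For a small $\delta>0$
and $j\in\mathbb Z$ put $\ell_j=\delta^{4j}$, $L=\frac12\log(1/\delta)$ and
\begin{gather*}
H_j(x)=\ell_j^{1/4}(\ell_j+|x|)^{5/4-n}(1+|x|/\ell_{j-2})^{-2},\\
P_j=H_j*g^{3/2},\qquad\sigma_j=\min\{1,L^{-1}\log_+(P_j/\delta^3)\}.
\end{gather*}
Thus $\sigma_j=0$ where $P_j\le\delta^3$, and $\sigma_j=1$ where
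$P_j\ge\delta^{5/2}$. We have
\begin{equation}\label{E:H}
|\nabla H_j(x)|\le(n+1)H_j(x)/(\ell_j+|x|),
\end{equation}
so $|\nabla\sigma_j|\le C/(L\ell_j)$. If $\cM$ is the Hardy--Littlewood maximal
operator, then
\begin{equation}\label{E:P}
P_j\le C(\delta)\ell_j^{3/2}\cM(g^{3/2}),\qquad P_j\le\ell_j^{3/2-n}\int g^{3/2}.
\end{equation}
Hence only finitely many $\sigma_j$ are not identically zero.

Let $z_j$ and $g_j$ be the mollifications of $z$ and $g$ with radius $\ell_j$.
Starting from zero, define $b_j=(1-\sigma_j)b_{j-1}+\sigma_jz_j$. The last of
these fields is
\[
b=\sum\sigma_j^*z_j,\qquad\sigma_j^*=\sigma_j\prod_{i>j}(1-\sigma_i),\qquad\sum\sigma_j^*\le1 .
\]
Put
\[
\psi=(2\theta-1)_+b,\qquad y=z-\psi=(2\theta-1)_+(z-b).
\]
The recursion gives $|b|\le1$ and, by \eqref{E:P},
\[
|\nabla b|\le C\sum_{j:\,P_j>\delta^3}\ell_j^{-1}\le C(\delta)\,\cM(g^{3/2})^{2/3}.
\]
So $\|\nabla\psi\|\le C(\delta)\|g\|$ by the maximal theorem in $L^{4/3}$. The
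recursion also gives
\[
|\Div y|\le Ch,\qquad\text{where}\quad h=g+\sum|\nabla\sigma_j|+\sum\sigma_j^*g_j .
\]
It remains to fix $\delta=\delta(n)$ so that $y$ can be replaced by a flow of
size $1/2$.

\bigskip\noindent
\textbf{B.} Fix $A>1$. In this step constants may depend on $A$, and $\delta$ is
small in terms of $A$. For a point $x$, let $k$ be the largest index with
$P_k(x)\ge\delta^2$, and let $r_0=A\ell_k$. If there is no such index, put
$k=-\infty$ and $r_0=\infty$. For finite $k$, \eqref{E:H} gives
$P_k\ge(1+A)^{-n-1}\delta^2$ on $B(x,r_0)$, so
\begin{equation}\label{E:one}
\sigma_k=1\quad\text{on }B(x,r_0).
\end{equation}
We claim that below the scale $r_0$ the function $h$ is small:
\begin{equation}\label{E:morrey}
\int_{B(x,r)}h\le c_\delta r^{n-1}\quad\text{for }0<r\le r_0,
\end{equation}
where $c_\delta$ depends only on $n,A,\delta$ and tends to zero with $\delta$.

For $r\le2r_0$ choose $m>k$ with $\ell_m\le r\le2A\ell_{m-1}\le\ell_{m-2}$. Since
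$P_m(x)<\delta^2$,
\begin{equation}\label{E:dens}
r^{3/2-n}\int_{B(x,r)}g^{3/2}\le C(r/\ell_m)^{1/4}P_m(x)\le C\delta .
\end{equation}
Now let $r\le r_0$ and $B=B(x,r)$. By H\"older's inequality
$\int_Bg\le C\delta^{2/3}r^{n-1}$. The same bound holds for the integral of
$\sum\sigma_j^*g_j$. Indeed, on $B$ the terms with $j<k$ vanish by \eqref{E:one}.
For $j\ge k$ and $\ell_j>r$ we have $g_j\le C\delta^{2/3}/r$, by \eqref{E:dens}
with the radius $2\ell_j$. For $\ell_j\le r$ we have $g_j\le C\cM(g1_{2B})$, and
we use the maximal theorem in $L^{3/2}$.

It remains to estimate $\int_B|\nabla\sigma_j|$. The indices $j<m$ contribute at
most $Cr^{n-1}/L$ in total. For $j\ge m$ split $P_j=P_j'+P_j''$, where $P_j'$ is
the potential of $g^{3/2}1_{2B}$. By \eqref{E:H},
\[
\int_B|\nabla P_j'|\le C\ell_j^{1/4}\min(r,\ell_{j-2})^{1/4}\int_{2B}g^{3/2},
\qquad|\nabla P_j''|\le CP_j''/r\quad\text{on }B .
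\]
There are at most three indices $j\ge m$ with $\ell_{j-2}\ge r$. For them
$P_j\ge c\ell_j^{1/4}r^{5/4-n}\int_{2B}g^{3/2}$ on $B$, hence
\[
\int_B|\nabla\sigma_j|\le L^{-1}\int_B|\nabla P_j|/P_j\le Cr^{n-1}/L .
\]
If $\ell_{j-2}<r$, then $j\ge m+1$. Comparison of the kernels gives
$P_j''\le C\delta^{j-m}P_m(x)\le C\delta^{j-m+2}$ on $B$. We use
$|\nabla\sigma_j|\le|\nabla P_j|/(L\delta^3)$, the identity
$\ell_j^{1/4}=\delta^2\ell_{j-2}^{1/4}$, and \eqref{E:dens}, and obtain
\[
\int_B|\nabla\sigma_j|\le CL^{-1}r^{n-1}\big((\ell_{j-2}/r)^{1/2}+\delta^{j-m-1}\big).
\]
The sum over $j$ is at most $Cr^{n-1}/L$. This proves \eqref{E:morrey}.

\bigskip\noindent
\textbf{C.} Let $S$ be an open set with smooth boundary, and let $\mu$ be the
surface measure on $\pa S\cap U$. Fix $C_0=C_0(n)$, to be specified in step D. We
claim that, for suitable $A$ and $\delta$ depending only on $n$, every
$x\in\pa S\cap\supp y$ is the center of a ball $B=B(x,r)$ such that
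\begin{equation}\label{E:flux}
|J|\le\tfrac12\mu(B),\qquad\text{where}\quad J=\int_S\Div(\zeta y),
\end{equation}
for all $\zeta\in C_0^\infty(4B)$ with
$|\zeta|+r|\nabla\zeta|+r^2|\nabla^2\zeta|\le C_0$.

Let $d(r)=r^{1-n}\mu(B(x,r))$. Take a small $\kappa$ and a large $\Lambda$. Then
$d(r)>\kappa$ for small $r$, and $d(r)\to0$ as $r\to\infty$. We shall always have
$4r\le r_0$, so by \eqref{E:morrey}
\[
|J|\le\Big|\int_Sy\cdot\nabla\zeta\Big|+Cc_\delta r^{n-1}.
\]
In this step $C$ does not depend on $\kappa,\Lambda,A$, and we assume
$c_\delta\le1$. At least one of three cases occurs.

\ms
\textit{Case 1: $r_0=\infty$ or $d(r_0/16)<\kappa$.} Choose $r\le r_0/64$ with
$d(r)\ge\kappa>d(4r)$. Passing to the complement of $S$ only changes the sign of
$J$, so we may assume $|S\cap4B|\le|4B|/2$. Apply the Sobolev--Poincar\'e
inequality in $BV(4B)$ to the function $\min(1,2\theta)1_S$. It equals $1$ on
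$S\cap\supp y$, so
\[
|S\cap4B\cap\supp y|^{(n-1)/n}\le C\Big(\mu(4B)+\int_{4B}|\nabla\theta|\Big)
\le C(\kappa+c_\delta)r^{n-1}.
\]
Therefore $|J|\le C\big((\kappa+c_\delta)^{n/(n-1)}+c_\delta\big)\kappa^{-1}\mu(B)$.

\ms
\textit{Case 2: $d(r_0/4)>\Lambda$.} Take $r=r_0/4$. Then
$|J|\le Cr^{n-1}\le C\Lambda^{-1}\mu(B)$.

\ms
\textit{Case 3: $d(r_0/16)\ge\kappa$ and $d(r_0/4)\le\Lambda$.} Take $r=r_0/16$.
By \eqref{E:one}, $z-b=\sum_{j\ge k}\sigma_j^*(z-z_j)$ on $4B$. The field
$\Phi_j=1_S(2\theta-1)_+\sigma_j^*\nabla\zeta$ has total variation at most
$C(1+\Lambda)r^{n-2}$, by \eqref{E:morrey}. Moving the mollifier from $z$ to
$\Phi_j$, we get
\[
\Big|\int_Sy\cdot\nabla\zeta\Big|\le\sum_{j\ge k}\Big|\int\Phi_j\cdot(z-z_j)\Big|
\le C(1+\Lambda)r^{n-2}\sum_{j\ge k}\ell_j .
\]
Since $\ell_k=16r/A$, it follows that
$|J|\le C\big((1+\Lambda)/A+c_\delta\big)\kappa^{-1}\mu(B)$.

\ms
Choosing $\kappa$, $\Lambda$, $A$ and $\delta$ in this order, we obtain
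\eqref{E:flux} in all cases.

\bigskip\noindent
\textbf{D.} From the balls of step C select finitely many disjoint ones $B_i$,
with radii $r_1\ge r_2\ge\dots$, such that the balls $3B_i$ cover
$\pa S\cap\supp y$. Let $\xi_i\in C_0^\infty(4B_i)$ be standard cut-offs equal to
$1$ on $3B_i$, and let $\zeta_i=\xi_i\prod_{j<i}(1-\xi_j)$. A point lies in
boundedly many balls $4B_j$ of each dyadic size. So $\zeta_i$ satisfies the bounds
of step C with $r=r_i$ and some $C_0(n)$. The flow $(1-\sum\zeta_i)y$ vanishes
near $\pa S$. Hence
\[
\Big|\int_S\Div y\Big|\le\sum_i\Big|\int_S\Div(\zeta_iy)\Big|\le\tfrac12\mu(\R^n).
\]
Apply this to $S=\{w>t\}$, where $w\in C^\infty(\R^n)$ and $t$ is a regular value.
The coarea formula gives
\[
\Big|\int w\Div y\Big|\le\tfrac12\int_U|\nabla w| .
\]
By the Hahn--Banach theorem in $L^1(U;\R^n)$, there is a field $z'$ vanishing
outside $U$, with $|z'|\le1/2$ and $\Div z'=\Div y$ in $\R^n$. $\square$

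\subsection{}
\textbf{Proof of Proposition \ref{P:div}. A.} Let first $\theta$ and $z$ be as in
Lemma \ref{L:half}, and put $E=\|\nabla\theta\|$. We show that $\Div z=\Div\psi$
for some $\psi\in H^1$ supported in $\{\theta\ge1/2\}$, with
$\|\nabla\psi\|\le C(\|\Div z\|+E)$.

Consider a flow $z$ with $|z|\le a$ which vanishes outside $\{\theta\ge t\}$. For
$0<d<t$ put $\theta'=\min(1,(\theta-t+d)_+/d)$. We have two ways to write
$\Div z=\Div\psi+\Div z'$ with $\psi$ Lipschitz and with $\psi,z'$ vanishing
outside $\{\theta\ge t-d\}$.

(I) Apply Lemma \ref{L:BB} to $z/a$, and take $\psi=a\theta'v$, $z'=z-\psi$. Then
$\Div z'=\theta'\Div(z-av)-av\cdot\nabla\theta'$, so
\begin{gather*}
|z'|\le C_1Ra,\qquad\|\Div z'\|\le C_1R\,2^{-R/2}\|\Div z\|+C_1RaE/d,\\
\|\nabla\psi\|\le C(R)(\|\Div z\|+aE/d).
\end{gather*}

(II) Apply Lemma \ref{L:half} to $z/a$ and $\theta'$. Then
\[
|z'|\le a/2,\qquad\|\nabla\psi\|+\|\Div z'\|\le C_2(\|\Div z\|+aE/d).
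\]

Perform (I) once and then (II) $m$ times, where $4C_1R\le2^m<8C_1R$, using
$d/(m+1)$ in place of $d$ each time. The factor $C_2^m$ grows only polynomially in
$R$. So we can fix $R=R(n)$ with $C_2^mC_1R\,2^{-R/2}\le1/2$. The combined
operation gives
\begin{gather*}
|z'|\le a/4,\qquad\|\Div z'\|\le\tfrac12\|\Div z\|+CaE/d,\\
\|\nabla\psi\|\le C(\|\Div z\|+aE/d).
\end{gather*}
Iterate it from $t=1$, with $a=4^{-i}$ and $d=2^{-i-2}$ in round $i=0,1,\dots$
The sums of $a/d$ and of $d$ converge, the latter to $1/2$. So the norms of the
successive divergences have sum at most $C(\|\Div z\|+E)$, and so do the norms of
the gradients of the fields $\psi$. The remaining flows tend to zero uniformly.
The sum of the fields $\psi$ is as required.

\bigskip\noindent
\textbf{B.} Now take $z$ and $\varphi$ as in the proposition. Choose
$\eta\in C_0^\infty(1/2,2)$ with $0\le\eta\le1$ and $\sum_k\eta(2^{-k}t)=1$ for
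$t>0$. Choose $\tilde\eta\in C_0^\infty(1/4,4)$ with $0\le\tilde\eta\le1$ and
$\tilde\eta=1$ on $[1/2,2]$. Finitely many of the flows
$z^k=\eta(2^{-k}\varphi)z$ are non-zero. They satisfy $|z^k|\le2^{k+1}$ and
$|\Div z^k|\le|\Div z|+C|\nabla\varphi|$. Apply step A to $2^{-k-1}z^k$ with
$\theta=\tilde\eta(2^{-k}\varphi)$. We get $\psi^k$ supported in
$O_k=\{2^{k-2}\le\varphi\le2^{k+2}\}$, with $\Div\psi^k=\Div z^k$ and
\[
\|\nabla\psi^k\|^2\le C\int_{O_k}(|\Div z|^2+|\nabla\varphi|^2).
\]
The sets $O_k$ have bounded overlap, so we can take $\psi=\sum\psi^k$. $\square$

\subsection{}
\textbf{Proof of Proposition \ref{P:trunc}.} Let $N=N_\Omega(q)<\infty$,
$v\in C_0^\infty(\Omega;\R^n)$ and $\|\nabla v\|=1$. Adding a small cut-off
function to $|v|$, we get a Lipschitz function $\varphi\ge|v|$ with compact
support in $\Omega$, such that $\|\nabla\varphi\|\le2$ and
$\supp v\subset O=\{\varphi>0\}$. By Proposition \ref{P:div},
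\[
\Big|\int q\Div z\Big|\le CN\big(\|\Div z\|+\|z/\varphi\|_\infty\big),\qquad z\in C_0^\infty(O;\R^n).
\]
By the Hahn--Banach and Riesz theorems there are $q_0\in L^2(O)$ and a vector
measure $\nu$ on $O$, both of norm at most $CN$, such that
\[
\int q\Div z=\int q_0\Div z+\int\varphi^{-1}z\cdot d\nu .
\]
Thus $q_1=q-q_0\in BV_{loc}(O)$ and $\int_O\varphi\,|\nabla q_1|\le CN$. We have
$|T(q)-T(q_1)|\le|q_0|$, and $|\nabla T(q_1)|\le|\nabla q_1|$ as measures. Hence
\[
\Big|\int T(q)\Div v\Big|\le\|q_0\|\,\|\Div v\|+\int_O|v|\,|\nabla q_1|\le CN.\quad\square
\]

\section{Bounds for the dissipation}\label{S:two}

Here we prove Theorem \ref{T:two}. The upper bound is immediate. If $|f|\le1$,
then $\eps^2\|\nabla u_\eps\|^2=\int f\cdot u_\eps\le\int|u_\eps|$. So
\eqref{E:large} with $t=0$ gives $\cE_\eps\le C\int_{D^+}(\rho^\eps)^2$. We let
$\eps\to0$ and then shrink $D^+$ to $\bar D$.

For the lower bound we need a divergence-free form of \eqref{E:test}.

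\begin{lemma}\label{L:eddy}
If $B$ is a negligible ball of radius $r$, then there is a divergence-free
$\psi\in H^1$ with compact support in $G\cap2B$, such that
\[
\int|\psi|\ge cr^{n+2},\qquad\int|\nabla\psi|^2\le Cr^{n+2}.
\]
\end{lemma}

\textbf{Proof.} Take $\varphi$ from \eqref{E:test} and tile $\R^n$ by cubes of
side $\tau r$, with a small $\tau=\tau(n,\gamma)$. On one of them, $Q$, we have
$\varphi\not\equiv0$ and $\int_Q|\nabla\varphi|^2\le Cr^{-2}\int_Q\varphi^2$.
Rescale so that $Q=(-3,3)^n$. By the Poincar\'e inequality, after multiplying
$\varphi$ by a constant we have $\|\varphi-1\|_{H^1(Q)}\le C\tau$.

Let $s,\vartheta$ be polar coordinates in the $(x_1,x_2)$-plane, and let
$x''=(x_3,\dots,x_n)$. Consider the circles on which $s$ and $x''$ are constant,
with $(s,x'')\in\Pi=(1,2)\times(-1,1)^{n-2}$. By the Sobolev inequality on a
circle, $\varphi>1/2$ on the whole circle for all $(s,x'')$ in an open set
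$\Pi'\subset\Pi$ with $|\Pi'|\ge|\Pi|/2$. Take $w\in C_0^\infty(\Pi')$ with
$0\le w\le1$ and $\int w\ge|\Pi|/4$. The field $z=w(s,x'')e_\vartheta$ is
divergence-free, and $\int z\cdot\nabla\vartheta\ge c$.

A fixed partition of unity in $\vartheta$ gives $z=z_1+z_2$, with
$|\Div z_i|\le C$ and with each $z_i$ supported in a proper sector. Take fixed
cut-offs $\xi_i\ge0$, equal to $1$ on $\supp z_i$ and supported in a part of
$Q\cap\{s>1/2\}$ where $\vartheta$ has a smooth branch. Proposition \ref{P:div},
with the majorant $2\xi_i\varphi_+$, gives $\psi_i$ with $\Div\psi_i=\Div z_i$ and
$\|\nabla\psi_i\|\le C$. Integration by parts shows that
$\int\psi_i\cdot\nabla\vartheta=\int z_i\cdot\nabla\vartheta$. So
$\psi=\psi_1+\psi_2$ is divergence-free and $\int|\psi|\ge c$. It remains to scale
back and multiply by $r^2$. $\square$

\ms
Define $\rho_t$ in the same way as $\rho$, but with radii at most $t$. Let
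$D'\Subset D$. Every $x\in D'/\eps$ with $\rho_t(x)>0$ lies in a negligible ball of
radius between $\rho_t(x)/2$ and $t$. By Vitali's lemma we can select balls $B_i$
of radii $r_i$ from this family so that the $2B_i$ are disjoint and every such $x$
lies in some $10B_i$ with $\rho_t(x)\le4r_i$. Hence, keeping only finitely many
of them,
\[
\int_{D'/\eps}\rho_t^2\le C\sum r_i^{n+2}.
\]
For small $\eps$ all $2B_i$ lie in $D/\eps$. Let $\psi(x)=\sum\psi_i(x/\eps)$,
with $\psi_i$ from Lemma \ref{L:eddy}. Take $f=\psi/|\psi|$ where $\psi\ne0$, and
$f=0$ elsewhere. The variational principle for \eqref{E:stokes} gives
\[
\cE_\eps\ge\frac{(\int|\psi|)^2}{\eps^2\|\nabla\psi\|^2}
\ge c\,\eps^n\sum r_i^{n+2}\ge c\int_{D'}(\rho_t^\eps)^2 .
\]
Let $\eps\to0$, and then $t\to\infty$ and $D'\uparrow D$. This proves Theorem
\ref{T:two}. $\square$

\section{Passage to the limit}\label{S:limit}

We now assume the hypotheses of Theorem \ref{T:main}. Constants may depend on
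$\PP$, $D$ and $f$. It suffices to prove the assertions along a subsequence of an
arbitrary sequence $\eps\to0$.

\subsection{}
Let $\chi_e\in\cH$ be the maximizer in \eqref{E:K}. It is linear in $e$, and
\[
\E\chi_e=Ke,\qquad\E|\nabla\chi_e|^2=e\cdot Ke .
\]
We have no estimate for its pressure, so we use a penalization. Define
$\chi_{e,k}\in\cH$, $k=1,2,\dots$, by
\begin{equation}\label{E:pen}
\E(\nabla\chi_{e,k}:\nabla v+k\Div\chi_{e,k}\Div v)=e\cdot\E v,\qquad v\in\cH .
\end{equation}
These fields are bounded in $\cH$ and $\E|\Div\chi_{e,k}|^2\le C/k$. So they
converge weakly to $\chi_e$. The convergence is strong, because
$\E|\nabla\chi_{e,k}|^2\le e\cdot\E\chi_{e,k}\to e\cdot Ke$.

Almost surely,
\begin{equation}\label{E:real}
\int(\nabla\chi_{e,k}:\nabla\psi+k\Div\chi_{e,k}\Div\psi)\,dx=\int e\cdot\psi\,dx
\end{equation}
for all $\psi\in H^1_0(G;\R^n)$ with bounded support. To see this, take
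$\psi\in C_0^\infty(\R^n;\R^n)$ and a bounded random variable $\xi(F)$ which
vanishes unless $\supp\psi$ is at distance at least $\delta$ from $F$. The field
$v(x)=\int\xi(F-y)\psi(x-y)\,dy$ is admissible. By stationarity, \eqref{E:pen} for
this $v$ says that the two sides of \eqref{E:real}, multiplied by $\xi$, have the
same expectation. We let $\xi$ and $\delta$ vary, and let $\psi$ run through a
suitable countable dense set.

If $V$ is a bounded component of $G$, take $\psi=\chi_e1_V$ in \eqref{E:real} and
let $k\to\infty$ along a subsequence. Since $\Div\psi=0$, we get
$\int_V|\nabla\chi_e|^2=\int e\cdot\psi=0$. Thus $\chi_e=0$ outside $G_\infty$.

\subsection{}
By \eqref{E:large} with $t=0$,
\begin{equation}\label{E:L1}
\int_D|v|\le C\eps\|\nabla v\|,\qquad v\in H^1_0(D_\eps).
\end{equation}
So $\eps\|\nabla u_\eps\|\le C$. For a measurable set $Z\subset D$, Lemma
\ref{L:cover} gives
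\[
\int_Z|u_\eps|\le Ct|Z|^{1/2}+C\Big(\int_{D^+\cap\{\rho^\eps>t/2\}}(\rho^\eps)^2\Big)^{1/2}.
\]
Hence $u_\eps$ is equi-integrable, and we may assume that $u_\eps\to u$ weakly in
$L^1$. The extension of $u$ by zero is divergence-free in $\R^n$. Also
$\eps u_\eps\to0$ in $L^2$, by Rellich's theorem.

Let $\phi\in C_0^\infty(D)$, and use $\phi u_\eps$ in the rescaled identity
\eqref{E:real}. The terms containing $\nabla\phi$ have the factor $\eps u_\eps$
and tend to zero. So
\[
\int\phi\,(\nabla\chi_{e,k})^\eps:\eps\nabla u_\eps\to\int\phi\,e\cdot u .
\]
Replacing $\chi_{e,k}$ by $\chi_e$ causes an error whose upper limit is at most
$C(\phi)\|\chi_{e,k}-\chi_e\|_{\cH}$. Letting $k\to\infty$ and using \eqref{E:osc},
we obtain
\begin{equation}\label{E:tartar}
\eps^2\int\nabla u_\eps:\nabla(\phi\chi_e^\eps)\to\int\phi\,e\cdot u .
\end{equation}

This already proves part (ii) of the theorem. If $Ke=0$, then $\chi_e=0$ and so
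$e\cdot u=0$. Thus for $K$ of rank at most one, $u$ is parallel to a fixed vector.
Being divergence-free with compact support, it vanishes. Then
$\eps^2\|\nabla u_\eps\|^2=\int f\cdot u_\eps\to0$, and \eqref{E:L1} gives
$u_\eps\to0$ in $L^1$.

\subsection{}
From now on $K$ is invertible. Let $e_j$ be the coordinate vectors and
$\chi_j=\chi_{K^{-1}e_j}$, so that $\E\chi_j=e_j$. Let $\iota$ be the indicator of
$G_\infty$. Then $m=\E\iota>0$, because $\chi_j\neq0$.

For $q\in L^2_{loc}(D_\eps)$ put $[q]=\eps^{-1}N_{D_\eps}(q)$. If this is finite,
there is a matrix field $\Gamma$ on $D_\eps$ with $\|\Gamma\|=[q]$ such that
\[
\int q\Div v=\eps\int\Gamma:\nabla v,\qquad v\in C_0^\infty(D_\eps;\R^n).
\]
We extend $q$ and $\Gamma$ by zero, and denote the right hand side by
$\langle q,v\rangle$ for all $v\in H^1_0(D_\eps)$. If $q$ is bounded, then
$\langle q,v\rangle=\int q\Div v$ for all such $v$. Ne\v cas' inequality in a ball
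(see \cite[Ch.~III]{Galdi}) gives
\begin{equation}\label{E:necas}
\|q-q_B\|_{L^2(B)}\le C\eps\|\Gamma\|_{L^2(B)}\quad\text{for every ball }B\Subset D_\eps,
\end{equation}
where $q_B$ is the mean value.

By \eqref{E:stokes} and \eqref{E:L1} we have $[p_\eps]\le C$. Let
$T_M(t)=\max(-M,\min(t,M))$. Proposition \ref{P:trunc} gives the decisive estimate
\begin{equation}\label{E:key}
[T_M(p_\eps)]+[p_\eps-T_M(p_\eps)]\le C,\quad\text{with $C$ independent of $M$ and $\eps$.}
\end{equation}
Connectedness of $G_\infty$ enters only through the next lemma.

\begin{lemma}\label{L:const}
Let $\|q_\eps\|_\infty+[q_\eps]\le M$. Let $a$ be an integrable stationary
function vanishing outside $G_\infty$, let $R$ be a positive integer, and let
$D'\Subset D$. Then
\[
\int_{D'}\int_{|h|<R}|q_\eps(x)-q_\eps(x+\eps h)|\,|a^\eps(x)|\,\iota^\eps(x+\eps h)\,dh\,dx\to0 .
\]
\end{lemma}

\textbf{Proof.} Since $|a|\le t\iota+(|a|-t)_+$, it suffices to take $a=\iota$.
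Say that two points are $N$-\textit{linked} if they are the ends of a chain
$y_0,\dots,y_l$ with $l\le N^2$, $|y_i-y_{i-1}|<1/N$ and
$\bar B(y_i,2/N)\subset G$. Any two points of $G_\infty$ are $N$-linked for all
large $N$. Let $\beta_N(y)$ be the measure of the set of $h$, $|h|<R$, for which
$y$ and $y+h$ lie in $G_\infty$ and are not $N$-linked. This function is bounded
and stationary, and $\E\beta_N\to0$. The pairs which are not linked contribute at
most $2M\int_{D'}\beta_N^\eps$ to the integral.

Let $\bar q(x)$ be the mean of $q_\eps$ over $B(x,\eps/N)$. By \eqref{E:necas} and
a covering argument, the $L^2$ norm of $q_\eps-\bar q$ over the set
$\{x|\,\bar B(x,2\eps/N)\subset D_\eps\}$ is at most $C(N)M\eps$. If $x\in D'$ and
the points $x/\eps$, $x'/\eps$ are $N$-linked, then \eqref{E:necas} along the
chain gives, for small $\eps$,
\[
|\bar q(x)-\bar q(x')|^2\le C(N)\,\eps^{2-n}\int_{B(x,(N+2)\eps)}|\Gamma|^2 .
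\]
So the linked pairs contribute $O(\eps)$ for fixed $N$. Let $\eps\to0$ and then
$N\to\infty$. $\square$

\subsection{}
Next we exclude oscillation of the pressure on intermediate scales.

\begin{lemma}\label{L:comp}
Let $\|q_\eps\|_\infty+[q_\eps]\le M$. Then there is $q\in L^\infty(D)$ such that
$(q_\eps-q)\iota^\eps\to0$ in $L^1(D)$ along a subsequence.
\end{lemma}

\textbf{Proof.} Let $\mathcal A$ denote averaging over balls of radius $R\eps$,
and put $\tilde q=m^{-1}\mathcal A(q_\eps\iota^\eps)$. Write $o_R$ for any function
whose $L^1$ norm on each $D'\Subset D$ satisfies
$\lim_{R\to\infty}\limsup_{\eps\to0}=0$. By Lemma \ref{L:const}, for fixed $R$ the
functions
\[
\iota^\eps\big(\mathcal A(q_\eps\iota^\eps)-q_\eps\mathcal A\iota^\eps\big)\quad\text{and}\quad
\mathcal A(q_\eps\chi_j^\eps)\,\mathcal A\iota^\eps-\mathcal A(q_\eps\iota^\eps)\,\mathcal A\chi_j^\eps
\]
tend to zero in $L^1(D')$. By the ergodic theorem, $\mathcal A\chi_j^\eps-e_j$ and
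$(1+\mathcal A|\chi_j^\eps|)(\mathcal A\iota^\eps-m)$ are $o_R$. Therefore
\begin{equation}\label{E:avg}
(q_\eps-\tilde q)\iota^\eps=o_R,\qquad\mathcal A(q_\eps\chi_j^\eps)-\tilde qe_j=o_R .
\end{equation}
Since $\Div\chi_j=0$, for $\phi\in C_0^\infty(D)$ we have
\[
\int q_\eps\chi_j^\eps\cdot\nabla\phi=\langle q_\eps,\phi\chi_j^\eps\rangle
=\int\phi\,\Gamma:(\nabla\chi_j)^\eps+\int\Gamma:(\eps\chi_j^\eps\otimes\nabla\phi).
\]
Recall that $\eps\chi_j^\eps\to0$ in $L^2(D)$. So, after adding to
$q_\eps\chi_j^\eps$ a field which tends to zero in $L^1(D)$, we get a field whose
divergence is bounded in $L^1(D)$. Apply $\mathcal A$, multiply by
$\zeta\in C_0^\infty(D)$, and use \eqref{E:avg}. This gives
\[
\pa_j(\zeta\tilde q)=\mu_j+\Div r_j,\qquad j=1,\dots,n .
\]
Here $\mu_j$ and $r_j$ are bounded functions supported in $\supp\zeta$, we have
$r_j=o_R$, and $\limsup_{\eps\to0}\|\mu_j\|_{L^1}$ has a bound independent of $R$.
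Hence
\[
\zeta\tilde q=\sum_j\pa_j\Delta^{-1}\mu_j+\sum_j\pa_j\Div\Delta^{-1}r_j .
\]
The first sum stays in a fixed compact subset of $L^1(D)$. The second is small in
measure, by the weak type $(1,1)$ of singular integrals. Let $R\to\infty$, choose
$\eps$ small enough for each $R$, and pass to a subsequence. Then $\zeta\tilde q$
converges in measure, and so in $L^1$, since it is bounded. The first relation in
\eqref{E:avg} and a diagonal argument over $\zeta$ finish the proof. $\square$

\subsection{}
The last lemma will remove the large values of the pressure.

\begin{lemma}\label{L:tail}
For $\phi\in C_0^\infty(D)$ and $\eta>0$ there is $C(\phi,\eta)$ with the following
property. If $[q_\eps]\le1$ and $Z_\eps=\{q_\eps\ne0\}\cap D_\eps^\infty$, then
\[
\limsup|\langle q_\eps,\phi\chi_j^\eps\rangle|\le\eta+C(\phi,\eta)\limsup|Z_\eps|^{1/2}.
\]
\end{lemma}

\textbf{Proof.} By \eqref{E:osc}, at the cost of the error $\eta$ we may replace
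$\chi_j$ by an admissible field $v$. Since $\chi_j=\iota\chi_j$, we may also
replace $v$ by the admissible field $\iota v$. A partition of unity gives
$\phi v^\eps=\sum\psi_i$, where $|\nabla\psi_i|\le C/\eps$ and the $\psi_i$ are
supported in balls $B_i\Subset D^\infty_\eps$ of radius $c\eps$ with bounded
overlap. We claim that
\[
|\langle q_\eps,\psi_i\rangle|\le C\|\Gamma\|_{L^2(B_i)}|Z_\eps\cap B_i|^{1/2}.
\]
If $|Z_\eps\cap B_i|\ge|B_i|/2$, this follows from the definition of $\Gamma$.
Otherwise $q_\eps$ vanishes on half of $B_i$, so \eqref{E:necas} gives
$\|q_\eps\|_{L^2(B_i)}\le C\eps\|\Gamma\|_{L^2(B_i)}$, and we estimate
$\int_{Z_\eps\cap B_i}q_\eps\Div\psi_i$ directly. Summation over $i$ proves the
lemma. $\square$

\subsection{}
\textbf{Proof of Theorem \ref{T:main}.} Only part (i) remains. Normalize $p_\eps$
as in the statement. By \eqref{E:key} and Lemma \ref{L:comp}, along a subsequence
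\[
(T_M(p_\eps)-p^M)\iota^\eps\to0\quad\text{in }L^1(D),\qquad M=1,2,\dots,
\]
for some bounded functions $p^M$. Since $\iota^\eps\to m>0$ weakly, these limits
are unique, $T_M(p^{M'})=p^M$ for $M'>M$, and $0$ is a median of $p^M$ on $D$. The
fields $\chi_j^\eps$ are equi-integrable and vanish where $\iota^\eps=0$. So for
$\phi\in C_0^\infty(D)$
\begin{equation}\label{E:pM}
\langle T_M(p_\eps),\phi\chi_j^\eps\rangle=\int T_M(p_\eps)\,\chi_j^\eps\cdot\nabla\phi
\to\int p^M\pa_j\phi .
\end{equation}
By \eqref{E:key} and \eqref{E:osc}, the limit is at most $C\|\phi\|$ in absolute
value. Thus $\|\nabla p^M\|\le C$ uniformly in $M$. The Poincar\'e inequality in
$D$ now shows that $p^M=T_M(p)$ for some $p\in H^1(D)$ with median $0$. It follows
that $p_\eps-p\to0$ in measure on $D_\eps^\infty$, and that
\[
\lim_{M\to\infty}\limsup_{\eps\to0}|\{|p_\eps|>M\}\cap D^\infty_\eps|=0 .
\]
By \eqref{E:key}, Lemma \ref{L:tail} applies to a fixed multiple of
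$p_\eps-T_M(p_\eps)$. Together with \eqref{E:pM} it gives
\[
\langle p_\eps,\phi\chi_j^\eps\rangle\to\int p\,\pa_j\phi .
\]
Finally, test \eqref{E:stokes} with $\phi\chi_j^\eps$:
\[
\eps^2\int\nabla u_\eps:\nabla(\phi\chi_j^\eps)-\langle p_\eps,\phi\chi_j^\eps\rangle
=\int\phi f\cdot\chi_j^\eps .
\]
By \eqref{E:tartar} and the ergodic theorem, in the limit
\[
\int\phi\,K^{-1}e_j\cdot u-\int p\,\pa_j\phi=\int\phi\,f\cdot e_j,\qquad j=1,\dots,n .
\]
So $u=K(f-\nabla p)\in L^2(D)$. As the extension of $u$ by zero is
divergence-free, $(u,p)$ is the weak solution of \eqref{E:darcy}. This solution
is unique up to a constant in $p$. The constant is fixed, because a function in
$H^1(D)$ has only one median. Hence the whole family converges. $\square$

\section{Further remarks}

\subsection{Poisson balls and percolation}\label{SS:ex}

We verify Corollary \ref{C:ex}. By Corollary \ref{C:gamma} we may take $\gamma$ as
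small as we like. Given $\alpha>0$, the isocapacitary inequality
\cite[Sect.~2.2.3]{Mazya} then shows that $|F\cap B|\le\alpha|B|$ for every
negligible ball $B$. Suppose that $\rho(0)>t$. Then, for some $2^i\ge t/2$, the
set $F$ fills at most a fraction $C\alpha$ of one of boundedly many fixed cubes of
side $c2^i$.

Let $F$ be the union of the closed unit balls centered at the points of a Poisson
process. This set has a finite range of dependence. If $C\alpha<\PP(0\in F)$, the
probability of the event just described is exponentially small in $2^{in}$. So
all moments of $\rho$ are finite. There is at most one unbounded vacant
component, by a theorem of Meester and Roy \cite{MR}, and the law is isotropic.

For the network, let $G$ be the open $1/4$-neighborhood of the union of
$\mathbb Z^n$ and the open edges, shifted by a vector uniformly distributed in the
unit cube. For small $\gamma$ the radius $\rho$ is bounded, and the infinite
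cluster is unique \cite{BuKe}. In the supercritical phase the cluster carries a
stationary square-integrable current which obeys Kirchhoff's node law and has
non-zero mean. It is the gradient of a harmonic coordinate; see \cite{BeBi}.
Regard this current as a vector measure on the edges, and mollify it with radius
$1/8$. The result is divergence-free and has non-zero mean. It belongs to $\cH$,
as one sees by truncating the current on each edge. So $K\ne0$ by \eqref{E:K},
and $K$ is a positive scalar by symmetry.

Volume was used here only for convenience. Theorems \ref{T:main} and \ref{T:two}
apply equally to solid parts of zero volume, such as systems of cracks.

\subsection{The remaining cases}

Some form of connectedness is needed. If a periodic pore space consists of two
disjoint connected periodic networks, then Theorem \ref{T:main} applies to each
of them separately. The limit is a sum of two Darcy flows, in general with
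different pressures.

For $n\ge3$ we do not identify the limit when the rank of $K$ is between $2$ and
$n-1$. In that case \eqref{E:tartar} still shows that every weak limit of
$u_\eps$ takes values in the range of $K$. But Lemma \ref{L:comp} uses a flow in
every direction, and we do not know whether \eqref{E:darcy} remains true.

\begin{thebibliography}{99}

\bibitem{Allaire} Allaire, G.,
\emph{Homogenization of the Stokes flow in a connected porous medium},
Asymptotic Anal., \textbf{2} (1989), 203--222

\bibitem{BK} Beliaev, A.Yu., Kozlov, S.M.,
\emph{Darcy equation for random porous media},
Comm. Pure Appl. Math., \textbf{49} (1996), 1--34

\bibitem{BeBi} Berger, N., Biskup, M.,
\emph{Quenched invariance principle for simple random walk on percolation clusters},
Probab. Theory Related Fields, \textbf{137} (2007), 83--120

\bibitem{BB} Bourgain, J., Brezis, H.,
\emph{On the equation $\Div Y=f$ and application to control of phases},
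J. Amer. Math. Soc., \textbf{16} (2003), 393--426

\bibitem{BRWY} Bousquet, P., Russ, E., Wang, Y., Yung, P.-L.,
\emph{Approximation in higher-order Sobolev spaces and Hodge systems},
arXiv:1709.01762

\bibitem{BoBr} Bozzola, F., Brasco, L.,
\emph{Capacitary inradius and Poincar\'e--Sobolev inequalities},
ESAIM Control Optim. Calc. Var., \textbf{31} (2025)

\bibitem{BuKe} Burton, R.M., Keane, M.,
\emph{Density and uniqueness in percolation},
Comm. Math. Phys., \textbf{121} (1989), 501--505

\bibitem{DW} Del Nin, G., Wu, B.,
\emph{Approximation of divergence-free vector fields vanishing on rough planar sets},
arXiv:2409.09880

\bibitem{Galdi} Galdi, G.P.,
\emph{An introduction to the mathematical theory of the Navier--Stokes equations.
Steady-state problems}, 2nd ed., Springer, 2011

\bibitem{Giunti} Giunti, A.,
\emph{Derivation of Darcy's law in randomly perforated domains},
Calc. Var. Partial Differential Equations, \textbf{60} (2021), no. 172

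\bibitem{GH} Giunti, A., H\"ofer, R.M.,
\emph{Homogenisation for the Stokes equations in randomly perforated domains under
almost minimal assumptions on the size of the holes},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, \textbf{36} (2019), 1829--1868

\bibitem{JKO} Jikov, V.V., Kozlov, S.M., Oleinik, O.A.,
\emph{Homogenization of differential operators and integral functionals},
Springer, 1994

\bibitem{Mazya} Maz'ya, V.G.,
\emph{Sobolev spaces}, Springer, 1985

\bibitem{MS} Maz'ya, V., Shubin, M.,
\emph{Can one see the fundamental frequency of a drum?},
Lett. Math. Phys., \textbf{74} (2005), 135--151

\bibitem{MR} Meester, R., Roy, R.,
\emph{Uniqueness of unbounded occupied and vacant components in Boolean models},
Ann. Appl. Probab., \textbf{4} (1994), 933--951

\bibitem{Shen} Shen, Z.,
\emph{Sharp convergence rates for Darcy's law},
Comm. Partial Differential Equations, \textbf{47} (2022), 1098--1123

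\bibitem{Tartar} Tartar, L.,
\emph{Incompressible fluid flow in a porous medium: convergence of the
homogenization process}. Appendix to: Sanchez-Palencia, E., Non-homogeneous media
and vibration theory, Lecture Notes in Physics, \textbf{127}, Springer, 1980

\bibitem{Wright} Wright, S.,
\emph{On the steady-state flow of an incompressible fluid through a randomly
perforated porous medium},
J. Differential Equations, \textbf{146} (1998), 261--286

\bibitem{Zhikov} Zhikov, V.V.,
\emph{Connectedness and homogenization. Examples of fractal conductivity},
Sb. Math., \textbf{187} (1996), 1109--1147

\end{thebibliography}
\end{document}
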